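\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof that Riemannian 3-spheres\\ can be hard to sweep out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alshawa and Cheng proved that diameter and volume do not control the length of the curves needed to sweep out a Riemannian 3-sphere. We give a short, self-contained proof of their theorem. The metric is given by one formula, and any family of short loops that would be a sweepout is contracted directly, by rotating the two complex coordinates of $S^3$. Apart from the homotopy invariance of degree, the only topological tools are winding numbers and the Tietze extension theorem. The argument also applies to families of loops whose parameter space is not a disk.
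\end{abstract}

\section{Introduction}

Can a Riemannian 3-sphere of small diameter and volume always be swept out by short closed curves? If so, the min-max method would bound the length of its shortest closed geodesic in terms of those two quantities. The search for such bounds goes back to M.~Gromov \cite{Gromov}.

To make the question precise, let $S^3 \subset \R^4$ be the unit sphere, and put $S^1_{st} = S^3 \cap (\R^2 \times \{(s,t)\})$ for $s^2+t^2 \leq 1$. These circles are parametrized by a disk, and they shrink to points over its boundary. Their images under a map of nonzero degree form a \emph{sweepout} of the target. O.~Alshawa and H.\,Y.~Cheng answered the question in the negative.

\begin{theorem}[Main result; Alshawa--Cheng \cite{AC}]
\label{thm:main}
For every $L>0$ there is a Riemannian 3-sphere $M$, with diameter and volume at most $1$, such that every continuous map $F : S^3 \to M$ of nonzero degree sends some circle $S^1_{st}$ to a curve longer than $L$.
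\end{theorem}

The purpose of this paper is to prove Theorem~\ref{thm:main} more simply, and from first principles.

\begin{remark}
\label{rem:general}
Let $\Lambda M$ be the free loop space of $M$, and let $\Lambda^0 M$ be the subspace of constant loops. Our proof gives the following stronger statement about the same $M$. Let $X$ be a connected compact Hausdorff space and let $X_0 \subset X$ be closed and nonempty. If every loop of a continuous family $f : (X,X_0) \to (\Lambda M, \Lambda^0 M)$ has length at most $L$, then $f$ is homotopic relative to $X_0$ to a map into $\Lambda^0 M$. Families for which $X$ is not a disk are mentioned in \cite[Section~1.1]{AC} as a possibility that Theorem~\ref{thm:main} leaves open.
\end{remark}

\subsection{Earlier constructions from trees and linked tori}

S.~Frankel and M.~Katz \cite{FK} raised a wall along a large binary tree in a disk. The resulting disk has small diameter, but its boundary cannot be contracted through short curves. Y.~Liokumovich, A.~Nabutovsky, and R.~Rotman \cite{LNR} gave a version with ternary trees. Liokumovich used such trees to build 2-spheres of small diameter that have no sweepout by short loops \cite{L13}, or even by short 1-cycles \cite{L14}.

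In dimension 3, P.~Glynn-Adey and Z.~Zhu \cite{GZ}, following an idea of D.~Burago and S.~Ivanov \cite{BI}, concentrated a metric on two linked solid tori in order to obstruct sweepouts by small surfaces. Alshawa and Cheng combined these two constructions: each of their linked solid tori has half of a sphere from \cite{L14} as its cross-section. Our metric is an explicit variant of theirs, and the idea of placing trees in linked tori is due to them.

\subsection{Comparing our proof to earlier arguments}

The proof in \cite{AC} reduces the problem to dimension 2. It first perturbs $F$, with control on lengths, to satisfy transversality and Morse conditions. A lemma from \cite{GZ} on sweepouts of tori and a linking argument then produce a surface that maps onto a cross-section with nonzero degree. The Almgren isomorphism theorem turns this surface into a sweepout by relative 1-cycles. After doubling, the long curve comes from the width estimate that is the main result of \cite{L14}.

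We use none of these steps. We work with the continuous map $F$ as given, and we contract all of its loops at once. The only combinatorial input is Lemma~\ref{lem:median}, which is proved by taking the median of three functions. Its induction over three branches is modelled on the familiar lower bounds for sweeping a tree, as in T.\,D.~Parsons \cite{Parsons} and \cite{FK,LNR}. The iterated median, or recursive majority, is also a standard device, and \cite{L13} already tracks the position of the vertices of a tree relative to a non-simple loop. What appears to be new is the use of this induction to select an angle continuously, and the resulting nullhomotopy.

Short loops can also be contracted simultaneously under an upper curvature bound, by lifting them through the exponential map. Gromov's almost negatively curved 3-spheres, described by P.~Buser and D.~Gromoll \cite{BG}, therefore suggest another route, in which the work would lie in curvature estimates. Our argument needs no such estimates. We do not treat the other results of \cite{AC}, which concern orthogonal geodesic chords and more general foliations.

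\section{The Construction of the Metric}

Identify $\R^4$ with $\C^2$, with coordinates $z_1,z_2$, and let $g_0$ be the round metric on $S^3$. Fix an integer $h \geq 5$.

All squares in $\C$ will be closed and filled, with sides parallel to the axes. Given a square $Q$, divide its top side into five equal segments, and stand a square on each of the first, third, and fifth. These three squares are the \emph{children} of $Q$. Let $\ell_Q$ be the ray that goes vertically upward from the midpoint of the second segment.

Let $\T$ consist of the square $[0,\frac1{10}]^2$ and $h$ generations of its descendants. This is a ternary tree of height $h$, and its squares lie in the disk $|z|<\frac14$. The generations occupy consecutive horizontal strips. Within a generation the squares have disjoint projections to the real axis, and the projection of a child lies in that of its parent. Hence two distinct squares meet exactly when one is a child of the other, and $\ell_Q$ meets no square except $Q$.

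Enlarge each $Q \in \T$ to a concentric square $Q^+$, so slightly that $Q^+$ lies in the disk $|z|<\frac14$, disjoint squares have disjoint enlargements, and $\ell_Q$ meets no enlargement except $Q^+$. Since a square has at most one parent and three children, we have:
\begin{enumerate}
\item[(a)] Each point of $\C$ lies in at most two enlarged squares.
\item[(b)] Each set $Q^+ \cup \ell_Q$ meets at most five enlarged squares.
\end{enumerate}
Choose a smooth function $\psi_Q : \C \to [0,1]$ that equals $1$ on $Q$ and $0$ outside $Q^+$. Take it of the form $\psi_Q(x+iy) = a(x)b(y)$, where $a$ and $b$ rise monotonically from $0$ to $1$ and then fall monotonically to $0$. Then $\psi_Q$ has total variation at most $2$ along every horizontal or vertical line. For $\eps>0$, define a smooth Riemannian metric on $S^3$ by
\[
g = \eps^2 g_0 + \sum_{k=1}^{2} \sum_{Q \in \T} \big(d(\psi_Q \circ z_k)\big)^2 .
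\]

\begin{lemma}
\label{lem:size}
If $\eps$ is sufficiently small, then $(S^3,g)$ has volume at most $1$ and diameter at most $41$.
\end{lemma}

\begin{proof}
At each point of $S^3$, one coordinate has modulus at least $1/\sqrt2$ and contributes nothing to the double sum. The sum is thus pulled back from $\C$ by the other coordinate, so it has rank at most $2$. Relative to $g_0$, one eigenvalue of $g$ is therefore $\eps^2$, while the other two stay uniformly bounded as $\eps \to 0$. Hence the volume tends to $0$.

Next we join an arbitrary point to the torus $|z_1|=|z_2|=1/\sqrt2$, which has diameter at most $\pi\eps$. By symmetry we may assume that $|z_1| \leq 1/\sqrt2$ at this point. Move $z_1$ vertically upward. At the first moment, if any, at which it lies in some $Q^+$, move it horizontally to the line containing $\ell_Q$, and from then on move it upward. Stop when $|z_1| = 1/\sqrt2$.

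All the bump functions are constant on the first segment of this path. The other two segments lie in $Q^+ \cup \ell_Q$, so by (b) the total variations of the bump functions add up to at most $5 \cdot 2 \cdot 2 = 20$. Lift the path to $S^3$ by keeping $\arg z_2$ fixed. Along the lift $|z_2| \geq 1/\sqrt2$, so every $\psi_Q \circ z_2$ vanishes, and the $g_0$-speed is at most $\sqrt2$ times the speed of $z_1$. Each planar segment has length at most $\sqrt2$, so the lift has $g_0$-length at most $6$ and $g$-length at most $20+6\eps$. Thus the diameter is at most $40+(12+\pi)\eps$.
\end{proof}

Fix such an $\eps$. The next lemma is the only other fact about $g$ that we need.

\begin{lemma}
\label{lem:few}
If a curve $\gamma$ in $(S^3,g)$ has length at most $h/2$, then each of the planar curves $z_1 \circ \gamma$ and $z_2 \circ \gamma$ meets at most $h$ squares of $\T$.
\end{lemma}

\begin{proof}
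Suppose that $z_k \circ \gamma$ meets $n>h$ squares, and let $Q$ be one of them. Since $n>5$, property (b) shows that $z_k \circ \gamma$ is not contained in $Q^+$. So the function $\psi_Q \circ z_k$ takes every value in $[0,1]$ along $\gamma$. This function is $1$-Lipschitz for $g$, so the part of $\gamma$ in $z_k^{-1}(Q^+)$ has length at least $1$. Summing over the $n$ squares and using (a), we find that $\gamma$ has length at least $n/2>h/2$.
\end{proof}

\section{Plan of the Proof of Theorem~\ref{thm:main}}

Given a short loop $\gamma$, we will imitate it by a loop of the form
\[
u \longmapsto \big(e^{i\phi_1(u)} z_1(\gamma(0)),\; e^{i\phi_2(u)} z_2(\gamma(0))\big),
\]
where the real functions $\phi_k$ vanish at $u=0$ and $u=1$. Such a loop can be contracted by scaling the angles $\phi_k$ to zero. It is also canonically homotopic to $\gamma$, provided that the two loops are never antipodal. To ensure this, it is enough that their $k$-th coordinates agree whenever $|z_k(\gamma(u))| = |z_k(\gamma(0))| \geq \frac12$.

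The task is therefore to choose, continuously in $\gamma$ and $u$, an angle through which $z_k \circ \gamma$ has turned, even though this curve may pass through $0$. Each square that the curve misses offers a candidate, namely the angle measured around that square. Adjacent squares offer the same candidate, and by Lemma~\ref{lem:few} at most $h$ squares fail to offer one. The following lemma makes a continuous choice among the candidates.

\begin{lemma}
\label{lem:median}
Let $\T$ be the complete rooted ternary tree of height $h \geq 0$, and let $X$ be a topological space. For each vertex $Q$ of $\T$, let $\theta_Q$ be a continuous real function defined on an open subset of $X$. Suppose that:
\begin{enumerate}
\item[(i)] if $Q'$ is a child of $Q$, then $\theta_{Q'} = \theta_Q$ wherever both are defined;
\item[(ii)] at each point of $X$, at most $h$ of the functions $\theta_Q$ are undefined.
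\end{enumerate}
Then there is a continuous function $\theta : X \to \R$ such that, for each $x \in X$, we have $\theta(x) = \theta_Q(x)$ for some $Q$.
\end{lemma}

\begin{proof}
Let $R$ be the root. If $h=0$, take $\theta = \theta_R$. Otherwise, let $\T_1,\T_2,\T_3$ be the subtrees rooted at the children of $R$, and define open sets
\begin{align*}
X_j &= \{x \in X : \theta_Q(x) \text{ is undefined for at most } h-1 \text{ vertices } Q \in \T_j\},\\
Y_j &= \{x \in X : \theta_Q(x) \text{ is defined for every } Q \notin \T_j\}.
\end{align*}
Induction on $h$, applied to $\T_j$ and $X_j$, gives continuous functions $\theta_j : X_j \to \R$. Put
\[
\theta =
\begin{cases}
\operatorname{median}(\theta_1,\theta_2,\theta_3) & \text{on } X_1 \cap X_2 \cap X_3,\\
\theta_R & \text{on } Y_1 \cup Y_2 \cup Y_3.
\end{cases}
\]
By (ii), $X_j \cup Y_j = X$ for each $j$, so these two open sets cover $X$. It remains to check that the two formulas agree where both apply. Since $\T \setminus \T_j$ is connected and contains $R$, condition (i) gives $\theta_Q = \theta_R$ on $Y_j$ for every $Q \notin \T_j$. So at a point of the overlap, two of $\theta_1,\theta_2,\theta_3$ equal $\theta_R$, and hence so does their median.
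\end{proof}

\section{Main Result}

Write $I = [0,1]$. Call a continuous path $c : I \to \C$ \emph{admissible} if it meets at most $h$ squares of $\T$ and satisfies
\[
c(0) = c(1) \qquad \text{or} \qquad |c(0)| = |c(1)| \geq \tfrac12 .
\]
Put $\rho(c) = 1$ in the first case and $\rho(c) = c(1)/c(0)$ in the second; these agree when both cases hold. Let $\A$ be the space of admissible paths, with the uniform topology.

\begin{lemma}
\label{lem:angle}
There is a continuous function $\theta : \A \to \R$ that vanishes on constant paths and satisfies $e^{i\theta} = \rho$.
\end{lemma}

\begin{proof}
Choose a continuous function $\chi : \C \to [0,1]$ that equals $1$ for $|z| \leq \frac14$ and $0$ for $|z| \geq \frac12$. Let $|q|<\frac14$. If $z = \chi(z)q$, then $|z|<\frac14$, and so $z=q$. Thus if $c \in \A$ misses $q$, the path
\[
v \longmapsto c(v) - \chi(c(v))\,q
\]
misses $0$. Let $\alpha(c,q)$ be the net change of argument along this path. It is continuous in $(c,q)$, and it vanishes when $c$ is constant. The displayed path is closed if $c$ is closed, and otherwise it has the same endpoints as $c$. Hence $e^{i\alpha(c,q)} = \rho(c)$. In particular, for fixed $c$ the function $\alpha(c,q)$ is locally constant in $q$.

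On the open set of paths $c \in \A$ that miss the square $Q$, define $\theta_Q(c) = \alpha(c,q)$, where $q$ is the center of $Q$. The union of a square and one of its children is connected, so condition (i) of Lemma~\ref{lem:median} holds. Condition (ii) is part of admissibility. That lemma gives the required $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $h \geq \max\{5, 82L\}$ and let $M = (S^3, g/41^2)$. By Lemma~\ref{lem:size}, $M$ has diameter and volume at most $1$. Let $F : S^3 \to M$ be a continuous map for which every curve $F(S^1_{st})$ has length at most $L$, and hence $g$-length at most $h/2$. We will show that $\deg F = 0$.

Let $D \subset \C$ be the closed unit disk, and let $B = (D \times \{0,1\}) \cup (\partial D \times I)$. The quotient map
\[
p : D \times I \to S^3, \qquad p(w,u) = \big(\sqrt{1-|w|^2}\, e^{2\pi i u},\; w\big),
\]
identifies two distinct points only if they lie in $B$ and have the same $w$. For $w = s+it$, the loop $\gamma_w(u) = F(p(w,u))$ is the curve $F(S^1_{st})$.

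For $k=1,2$, consider the planar paths
\[
c^k_{w,u}(v) = z_k(\gamma_w(uv)), \qquad v \in I.
\]
They depend continuously on $(w,u)$, and by Lemma~\ref{lem:few} each meets at most $h$ squares. The endpoint condition for admissibility is closed, so the set $A_k = \{(w,u) : c^k_{w,u} \in \A\}$ is closed in $D \times I$. On $A_k$ define $\phi_k(w,u) = \theta(c^k_{w,u})$, with $\theta$ as in Lemma~\ref{lem:angle}. By the Tietze extension theorem, $\phi_k$ extends to a continuous function $D \times I \to \R$.

If $(w,u) \in B$, then $c^k_{w,u}$ is a closed path, so $(w,u) \in A_k$ and $\phi_k(w,u) \in 2\pi\Z$. The set $B$ is connected, and $\phi_k(w,0)=0$ because $c^k_{w,0}$ is constant. Therefore $\phi_k = 0$ on $B$. It follows that
\[
G_\tau(p(w,u)) = \big(e^{i\tau\phi_1(w,u)} z_1(\gamma_w(0)),\; e^{i\tau\phi_2(w,u)} z_2(\gamma_w(0))\big), \qquad \tau \in I,
\]
is a well-defined homotopy of maps $S^3 \to S^3$. The map $G_0$ factors through $D$, so $\deg G_1 = \deg G_0 = 0$.

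Suppose that $G_1 = -F$ at some point $p(w,u)$. Then $|z_k(\gamma_w(0))| = |z_k(\gamma_w(u))|$ for both values of $k$, and for at least one of them this modulus is at least $\frac12$. For that $k$ we have $(w,u) \in A_k$, so
\[
e^{i\phi_k(w,u)} z_k(\gamma_w(0)) = z_k(\gamma_w(u)) \neq 0 .
\]
Thus $G_1$ and $F$ have the same nonzero $k$-th coordinate at this point, which is a contradiction.

Since $F$ and $G_1$ are never antipodal, normalizing $(1-\tau)F + \tau G_1$ gives a homotopy between them. Hence $\deg F = \deg G_1 = 0$.
\end{proof}

To obtain Remark~\ref{rem:general}, repeat this proof on $X \times I$ in place of $D \times I$, with $\gamma_w = f(w)$ and without passing to a quotient. The space $X \times I$ is normal, so the Tietze theorem applies, and $B = (X \times \{0,1\}) \cup (X_0 \times I)$ is again connected. Both homotopies are stationary on $B$. Together they deform $f$, relative to $X_0$, to the family of constant loops at the points $\gamma_w(0)$.

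\end{document}
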